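\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Exact Transformations to Covariant Gauges\\
in Non-Abelian Gauge Theories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauge transformations of the generating functional between covariant gauges
and the Fock--Schwinger (FS) gauge, or any other complete gauge, are obtained
for every compact gauge group. No expansion in the coupling is made, and Gribov
copies are not assumed absent. The main step is a proof that on $\R^d$,
$d\ge3$, the condition $\partial_\mu A_\mu=f$ can be met on every gauge orbit,
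however large $f$ and the field strength are, provided $A_\mu$,
$x_\mu F_{\mu\nu}$ and $|x|f$ are square integrable. The transformed field
obeys a linear bound with the best possible constant. In four dimensions every
$f$ of finite gauge-fixing action is reached. For weak fields the copy of least
norm is unique and is given by a convergent power series. The resulting
covariant functional comes from a positive measure and has an exactly Gaussian
longitudinal part. The statements about functionals concern Euclidean theories
with cutoffs.
\end{abstract}

\section{Introduction}

Manoukian and Siranan \cite{MS} expressed the generating functionals of QED in
the Coulomb, FS and axial gauges through the functional of an arbitrary
covariant gauge, extending the transformations of Landau, Khalatnikov and
Fradkin (LKF) \cite{LKF}. They left open the non-abelian theory and the Gribov
ambiguity \cite{Gribov}. A covariant gauge is an average, over a Gaussian
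function $f$, of the conditions
\begin{equation}\label{slice}
 \partial_\mu A^g_\mu=f,\qquad
 A^g_\mu=g^{-1}A_\mu g+g^{-1}\partial_\mu g .
\end{equation}
In QED this is Poisson's equation for $\ln g$. In a non-abelian theory it is a
nonlinear system, and derivations that use delta functionals \cite{FP,M86}
assume that it has a solution. The non-abelian LKF transformations found since
\cite{Aslam,DeMeerleer} are power series in the coupling.

Much is known for the Landau gauge, $f=0$. There one minimizes $\int|A^g|^2$,
and every orbit meets the gauge condition \cite{DZ}. Bounds on the resulting
field were obtained in \cite{Uhlenbeck} for small curvature and in \cite{Wang}
for large curvature. For $f\neq0$, however, Giusti \cite{Giusti} showed that
(\ref{slice}) is not the stationarity condition of such a functional. The
functional proposed in \cite{CMS} yields (\ref{slice}) only for $g$ close to
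the identity, as was pointed out in \cite{STT}, where a nonlinear gauge is
adopted instead. We know of no earlier proof that (\ref{slice}) is solvable for
large $f$, although a Gaussian average necessarily includes such $f$.

We give that proof here (Theorem~\ref{T1}). We then select a Gribov copy in a
way that agrees with the perturbation series (Theorem~\ref{T2}), and obtain the
exact non-abelian form of the transformations of \cite{MS} (Theorem~\ref{T3}).
Our tools come from the theory of harmonic maps. Replacing the constraint on
$g$ by a penalty, and passing to the limit in a conservation law, is the method
of \cite{Shatah,ChenStruwe}. The dilation identity is that of Derrick and
Pohozaev, which is usually used to exclude solutions \cite{Pohozaev}. The point
of the present work is that its gauge covariant form bounds \emph{every}
solution of the penalized problem, so that no minimization is needed.

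\section{Gauge Transformations}

We work in Euclidean $\R^d$, $d\ge3$, and put $r=|x|$. The gauge group is a
compact Lie group $G\subset U(N)$. The fields $A_\mu$ and $f$ take values in
its Lie algebra $\fg\ne0$ of anti-Hermitian matrices, with the coupling
absorbed in them. For matrices, $\ip XY=\mathrm{Re\,tr}\,X^\dagger Y$ and
$|X|^2=\ip XX$. The $L^2$ product and norm are $(\cdot,\cdot)$ and
$\|\cdot\|$. We shall often use
\begin{equation}\label{skew}
 \ip{X}{\tau X}=\ip{X}{X\tau}=0,\qquad \tau\in\fg .
\end{equation}
On matrix functions $D_\mu=\partial_\mu+A_\mu$ acts from the left, and
$F_{\mu\nu}=[D_\mu,D_\nu]$. Let $\dot H^1$ be the space of functions in
$L^{2d/(d-2)}$ with gradient in $L^2$. We set
\begin{gather*}
 \cG=\{g:\R^d\to G\ \mid\ g-1\in\dot H^1\},\qquad
 \cF=\{f\mid rf\in L^2\},\\
 \cA=\{A\in L^2\mid E[A]\in L^2\},\qquad E_\nu[A]=x_\mu F_{\mu\nu},
\end{gather*}
with derivatives taken in the sense of distributions. Gauge transformations
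with square integrable gradient are also those used in \cite{DZ}. The class
$\cA$ contains all smooth fields of compact support and, for $d=4$, instantons
in the singular gauge.

The orbits are conveniently labelled in the FS gauge $x\cdot A=0$. Let
$\cE=\{E\in L^2\mid x\cdot E=0\}$, and define
\begin{equation}\label{TU}
 (TE)(x)=-\int_1^\infty\! ds\,E(sx),\qquad
 U_A(x)=\mathrm P\exp\int_1^\infty\! ds\;x\cdot A(sx),
\end{equation}
with smaller $s$ ordered to the left. By Minkowski's inequality,
$\|TE\|\le\frac2{d-2}\|E\|$. The next lemma is the familiar inversion formula
of this gauge \cite{Cronstrom}, normalized at infinity. It is proved for our
class of fields in the Appendix.

\begin{lemma}
The class $\cA$ is invariant under $\cG$, and $E[A^g]=g^{-1}E[A]g$. For
$A\in\cA$ we have $U_A\in\cG$, and
\begin{equation}\label{FS}
 A^{U_A}=T\big(U_A^{-1}E[A]U_A\big)
\end{equation}
is the only field on the orbit of $A$ that obeys the FS condition. For
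$E\in\cE$ we have $E[TE]=E$, and there are $A_n\in C_c^\infty$ with
$A_n\to TE$ and $E[A_n]\to E$ in $L^2$.
\end{lemma}

Our main result is the following.

\begin{theorem}\label{T1}
Let $A\in\cA$.

\emph{(a)} For every $f\in\cF$ there is $g\in\cG$ with $\partial\cdot A^g=f$
and
\begin{equation}\label{main}
 \|A^g\|^2\le\frac{4}{(d-2)^2}\Big(\|E[A]\|^2+\|rf\|^2\Big).
\end{equation}
The constant cannot be lowered.

\emph{(b)} If $d=4$, then for every $f\in L^2$ there is
$g\in H^1_{\rm loc}(\R^4,G)$ with $\partial\cdot A^g=f$ and
\begin{equation}\label{main4}
 \int\frac{|A^g|^2}{(1+r^2)^2}\le\|E[A]\|^2+\tfrac12\|f\|^2 .
\end{equation}

\emph{(c)} If in (a) the fields $A$ and $f$ are smooth and $rA$ is bounded,
then $g$ may be taken smooth outside a closed set of finite
$(d-2)$-dimensional Hausdorff measure.
\end{theorem}

To establish this, we first take $A,f\in C_c^\infty$ and replace $g$ by an
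unconstrained complex $N\times N$ matrix $u$. Let
$V(u)=\theta(\mathrm{dist}(u,G)^2)$. Here $\theta$ is smooth, $\theta(0)=0$,
$\theta(s)>0$ for $s>0$, and $\theta$ becomes constant while $u$ is still
inside a tubular neighbourhood of $G$. Then $V$ is smooth and vanishes exactly
on $G$. Its gradient $V'$ is bounded, and vanishes for $|u|\ge\rho$ with some
$\rho>\sqrt N$. Since $V$ is invariant under left and right multiplication by
$G$,
\begin{equation}\label{Vinv}
 \ip{V'(u)}{\tau u}=\ip{V'(u)}{u\tau}=0,\qquad\tau\in\fg .
\end{equation}
In an open ball $\Omega$ about the origin that contains the supports of $A$
and $f$, we consider, for $k>0$,
\begin{equation}\label{pen}
 D_\mu D_\mu u=uf+kV'(u),\qquad u=1\ \text{on }\partial\Omega .
\end{equation}

This problem always has a solution. By (\ref{skew}), the operator
$\zeta\mapsto-D^2\zeta+\zeta f$ has the quadratic form $\|D\zeta\|^2$, which
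does not involve $f$. The form is coercive on $H_0^1(\Omega)$, by
$|\partial|\zeta||\le|D\zeta|$, Poincar\'e's inequality and the boundedness of
$A$. By the Lax--Milgram theorem we may therefore solve (\ref{pen}) with
$V'(u)$ replaced by $V'(y)$, for any $y\in L^2(\Omega)$. The map $y\mapsto u$
is continuous in $L^2$, and its range is bounded in $H^1$ because $V'$ is
bounded. Schauder's theorem gives a fixed point, which is smooth up to the
boundary by elliptic regularity.

Where $|u|>\rho$, (\ref{skew}) and (\ref{pen}) give
$\Delta|u|^2=2|Du|^2\ge0$. The maximum principle then shows that
\begin{equation}\label{max}
 |u|\le\rho .
\end{equation}
From (\ref{skew}), (\ref{Vinv}) and (\ref{pen}) we also have, for constant
$\tau\in\fg$,
\begin{equation}\label{current}
 \partial_\mu\ip{u\tau}{D_\mu u}
 =\ip{(D_\mu u)\tau}{D_\mu u}+\ip{u\tau}{D^2u}=\ip{u\tau}{uf}.
\end{equation}
For $u$ in $G$ this is precisely (\ref{slice}).

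We now need a bound that is independent of $k$ and $\Omega$. Introduce
\begin{equation}
 \Theta_{\mu\nu}=\ip{D_\mu u}{D_\nu u}-\delta_{\mu\nu}\,e,\qquad
 e=\tfrac12|Du|^2+kV(u).
\end{equation}
By (\ref{Vinv}), $\partial_\nu V(u)=\ip{V'(u)}{D_\nu u}$. Hence (\ref{pen})
gives
\begin{equation}\label{div}
 \partial_\mu\Theta_{\mu\nu}=\ip{uf}{D_\nu u}+\ip{D_\mu u}{F_{\mu\nu}u}.
\end{equation}
Let $D_ru$ and $D_\perp u$ be the radial and tangential parts of $Du$, and
write $E=E[A]$. Since $x\cdot E=0$,
\begin{equation}\label{xdiv}
 x_\nu\partial_\mu\Theta_{\mu\nu}
 =r\ip{uf}{D_ru}-\ip{E_\mu u}{D_\mu u}
 \le r|uf|\,|D_ru|+|Eu|\,|D_\perp u| .
\end{equation}
Take a smooth weight $w(r)>0$ with $w'\le0$, put
\begin{equation}
 \alpha=\tfrac12\big[(d-2)w+rw'\big],\qquad \beta=\alpha-rw'\ge\alpha ,
\end{equation}
and suppose that $\alpha>0$. A direct computation gives
\begin{equation}\label{trace}
 -\Theta_{\mu\nu}\,\partial_\mu(wx_\nu)
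 =\alpha|D_\perp u|^2+\beta|D_ru|^2+2(\alpha+w)kV(u).
\end{equation}
On $\partial\Omega$ we have $u=1$ and $A=0$, so the outward component of
$wx_\nu\Theta_{\mu\nu}$ is $\frac12wr|\partial_ru|^2\ge0$. By the divergence
theorem, the integral of (\ref{trace}) is at most the integral of $w$ times
(\ref{xdiv}). Absorbing half of the derivative terms by Young's inequality, we
obtain
\begin{equation}\label{apriori}
 \int_\Omega\Big(\alpha|Du|^2+4kwV(u)\Big)
 \le\int_\Omega w^2\left(\frac{|Eu|^2}{\alpha}+\frac{r^2|uf|^2}{\beta}\right).
\end{equation}
For (a) we take $w=1$, so that $\alpha=\beta=(d-2)/2$. For (b) we take
$w=(1+r^2)^{-1}$, so that $\alpha=w^2$, $\beta=(1+2r^2)w^2$ and
$w^2r^2/\beta\le\frac12$.

We next remove the penalty. By the Lemma we may assume that $A=TE$, and choose
$A_n\in C_c^\infty$ with $A_n\to A$ and $E[A_n]\to E$ in $L^2$. Choose
$f_n\in C_c^\infty$ with $rf_n\to rf$ in $L^2$ in case (a), and $f_n\to f$ in
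$L^2$ in case (b). Let $u_n$ solve (\ref{pen}) for $A_n$, $f_n$ and $k=n$, on
balls that exhaust $\R^d$, and extend $u_n$ by $1$.

By (\ref{max}), the right-hand side of (\ref{apriori}) stays bounded. Thus
$u_n-1$ is bounded in $\dot H^1$ in case (a), and in $H^1_{\rm loc}$ in case
(b). Along a subsequence $u_n\to g$ weakly in that space and almost
everywhere. Since $\int wV(u_n)=O(1/n)$, Fatou's lemma shows that $g$ takes
its values in $G$. By dominated convergence $A_nu_n\to Ag$ in $L^2$, so that
\[
 (\partial+A_n)u_n\rightharpoonup(\partial+A)g=gA^g
 \quad\text{weakly in }L^2_{\rm loc},
\]
while $u_n\to g$ strongly in $L^2_{\rm loc}$. We may therefore pass to the
limit in (\ref{current}), and find $\partial_\mu\ip\tau{A^g_\mu}=\ip\tau f$ for
all $\tau\in\fg$. This is (\ref{slice}). The right-hand side of
(\ref{apriori}) converges to the same expression with $u$ replaced by $g$, and
$|Eg|=|E|$, $|gf|=|f|$. Weak lower semicontinuity now gives (\ref{main}) and
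(\ref{main4}).

Finally, any field $B$ with $\partial\cdot B=f$ obeys
$|(f,\lambda)|\le\|B\|\,\|\partial\lambda\|$ for test functions $\lambda$.
With $A=0$ and $f=\lambda/r^2$, a smaller constant in (\ref{main}) would
improve Hardy's inequality
$\|\lambda/r\|\le\frac2{d-2}\|\partial\lambda\|$, which is sharp. This proves
(a) and (b). Part (c) is proved in the Appendix and is not used below.

\medskip
It is worth noting why the solution cannot be sought inside the Gribov
horizon, as it is for $f=0$ (compare the boundedness of the Gribov region
\cite{Zwanziger}). Let $\tau_1,\tau_2\in\fg$ be orthonormal and not commute.
Let $\psi,\varphi$ be real test functions with $\varphi=1$ on the support of
$\psi$, and put $\omega=\varphi(\tau_1\cos\psi+\tau_2\sin\psi)$. Then
$[\omega,\partial\omega]=\partial\psi\,[\tau_1,\tau_2]$. For \emph{every} $B$
with $\partial\cdot B=f$, the Faddeev--Popov form is therefore
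\begin{equation}
 \big(\partial\omega,\partial\omega+[B,\omega]\big)
 =\|\partial\varphi\|^2+\|\partial\psi\|^2-\big(f,\psi[\tau_1,\tau_2]\big).
\end{equation}
For suitable large $f$ this is negative on the whole gauge surface.

We now choose one of the copies. Call $B$ a \emph{minimal copy} for $(A,f)$ if
it has the least $L^2$ norm among the fields on the orbit of $A$ with
divergence $f$. For $f=0$ this is the absolute Landau gauge. Fix $p>d$, and
write $\|\cdot\|_*=\|\cdot\|+\|\cdot\|_p$. Let $b=\partial\Delta^{-1}f$, which
is in $L^2$ by Hardy's inequality.

\begin{theorem}\label{T2}
There is a Borel map $g:\cA\times\cF\to\cG$ such that $A^{g(A,f)}$ is a
minimal copy and depends on $A$ only through its orbit. There is $\delta>0$
such that, if $\|A\|_*+\|b\|_*<\delta$, the minimal copy is unique and
$g(A,f)=\mathrm e^{\omega}$. Here $\omega$ is the convergent power series in
$A$ and $f$ generated by
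\begin{equation}\label{series}
 \omega=\frac1\Delta(f-\partial\cdot A)
 -\frac{\partial_\mu}{\Delta}\sum_{n\ge1}(-\mathrm{ad}\,\omega)^n
 \left(\frac{A_\mu}{n!}+\frac{\partial_\mu\omega}{(n+1)!}\right).
\end{equation}
\end{theorem}

For the first statement we use the closure argument of \cite{DZ}. Suppose that
$A_n\to A$ strongly and $B_n=A_n^{g_n}\rightharpoonup B$ weakly in $L^2$. Then
$\partial g_n=g_nB_n-A_ng_n$ is bounded in $L^2$. A subsequence of $g_n$
converges weakly and almost everywhere to some $g\in\cG$, and
$\partial g=gB-Ag$. Hence $B=A^g$.

It follows that
\[
 \Gamma=\{(E,f,B)\in\cE\times\cF\times L^2\mid
 B\text{ is on the orbit of }TE,\ \partial\cdot B=f\}
\]
is sequentially closed under strong convergence of $(E,f)$ and weak
convergence of $B$. Its sections over $(E,f)$ are not empty, by
Theorem~\ref{T1}. So the least norm $m(E,f)$ is attained and is lower
semicontinuous. The set of minimal copies is compact, because weak convergence
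with constant norm is strong convergence. The Borel set
$\Gamma\cap\{\|B\|=m\}$ thus has nonempty compact sections, and such a set
contains the graph of a Borel map $B(E,f)$ \cite[Theorem 18.18]{Kechris}.

We also use the fact that an injective Borel map between standard Borel spaces
has a Borel image and a Borel inverse \cite[Section 15.A]{Kechris}. Apply it
to the projection $(A,E)\mapsto A$ of the closed set on which $A$ lies on the
orbit of $TE$. This shows that $\cA$ is a Borel subset of $L^2$, and that the
label $E$ of the orbit is a Borel function of $A$. Next, $\cG$ acts freely:
$A^g=A$ implies $\partial|g-1|^2=0$ by (\ref{skew}), and so $g=1$. The same
fact then shows that $g$ is a Borel function of the pair $(A,A^g)$. This
defines $g(A,f)$.

For the second statement, note that the functions $\omega\in\dot H^1$ with
$\|\partial\omega\|_*<\infty$ form a Banach space embedded in $L^\infty$. The
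projection $P=\partial\Delta^{-1}\partial\,\cdot$ is bounded for
$\|\cdot\|_*$. So the equation $PA^{\exp\omega}=b$ is analytic in
$(A,b,\omega)$, and its derivative in $\omega$ at the origin is the isomorphism
$\omega\mapsto\partial\omega$ onto the range of $P$. The implicit function
theorem gives a small analytic solution, and the equation written out is
(\ref{series}). Put $B_0=A^{\exp\omega}$. It remains to show that every other
copy, however distant, has a larger norm. Below, $c$ denotes constants that
depend only on $d$, $p$ and $G$.

By interpolation $\|B_0\|_d+\|b\|_d\le c\delta$. The operator
$\partial\Delta^{-1}$ is bounded from $L^{d/2}$ to $L^d$ and from
$L^{2d/(d+2)}$ to $L^2$. For small $\delta$, the equation
\begin{equation}
 v=b-\partial\Delta^{-1}[B_{0\mu},v_\mu]
\end{equation}
is therefore solved by iteration in $L^2\cap L^d$. Its solution is a gradient,
with $\|v\|_d\le c\delta$. The field $a=B_0-v$ obeys
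\begin{equation}\label{crit}
 \partial_\mu a_\mu+[B_{0\mu},a_\mu]=0 .
\end{equation}
Let $B=B_0^h$, with $h=1+\zeta\in\cG$. Then $h(B-v)=a+\nabla\zeta$, where
$\nabla\zeta=\partial\zeta+B_0\zeta-\zeta v$, and so
\begin{equation}\label{expand}
 \|B-v\|^2=\|a\|^2+\|\nabla\zeta\|^2+2(a,\nabla\zeta).
\end{equation}
The H\"older and Sobolev inequalities give
$\|\nabla\zeta\|\ge(1-c\delta)\|\partial\zeta\|$.

Split $\zeta=\zeta_1+\zeta_2$, with $\zeta_1\in\fg$ and $\zeta_2\perp\fg$.
Since $G$ is a compact submanifold with tangent space $\fg$ at $1$, we have
$|\zeta_2|\le c|\zeta|^2$. Now
$\nabla\zeta_1=\partial\zeta_1+[B_0,\zeta_1]+\zeta_1a$ is orthogonal to $a$,
by (\ref{crit}) and (\ref{skew}). So is $\partial\zeta_2$. Therefore
\[
 |(a,\nabla\zeta)|\le c\int|a|\,(|B_0|+|v|)\,|\zeta|^2
 \le c\delta^2\|\partial\zeta\|^2 .
\]
If also $\partial\cdot B=f$, then $B-B_0$ has no divergence and is orthogonal
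to $v$. For small $\delta$, (\ref{expand}) thus gives
\begin{equation}
 \|B\|^2-\|B_0\|^2=\|B-v\|^2-\|a\|^2\ge\tfrac12\|\partial h\|^2 ,
\end{equation}
which completes the proof of Theorem~\ref{T2}.

\medskip
We turn to generating functionals. A theory with cutoffs, written in any
gauge, is specified by a Borel probability measure $\mu$ on $\cA$, which
includes any fermion determinant, and by the fermion propagator $S_A$ in the
field $A$. We assume only that the $S_A$ are uniformly bounded operators,
measurable in $A$, with $S_{A^g}=g^{-1}S_Ag$. The functional is
\begin{equation}\label{Z}
 Z_\mu[\eta,\bar\eta,J]=\int d\mu(A)\,
 \exp\big[\bar\eta S_A\eta+\mathrm i(J,A)\big],
\end{equation}
understood as a series in the anticommuting sources. We write $Z_{\rm FS}$ for
(\ref{Z}) with $A$ replaced by $A^{U_A}$ in the exponent.

A covariant gauge is specified by a centred Gaussian measure $\nu_C$ on $\cF$,
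with covariance $C$. For example, $f$ may be a stationary field with any
integrable spectral density $C(q^2)\ge0$, multiplied by a volume cutoff. The
arbitrary function in the covariant propagator of \cite{MS} corresponds to
$C(q^2)/q^4$. With $g=g(A,f)$ from Theorem~\ref{T2}, we define
\begin{equation}\label{ZC}
 Z[\eta,\bar\eta,J;C]=\int d\mu(A)\int d\nu_C(f)\,
 \exp\big[\bar\eta g^{-1}S_Ag\,\eta+\mathrm i(J,A^g)\big].
\end{equation}

\begin{theorem}\label{T3}
The functional (\ref{ZC}) has the form (\ref{Z}) with a probability measure
$\mu_C$. This measure does not depend on the gauge in which $\mu$ is given,
and it agrees with $\mu$ on gauge invariant observables. For test functions
$\lambda$,
\begin{equation}\label{Slavnov}
 Z[0,0,\partial\lambda;C]=\exp\big[-\tfrac12(\lambda,C\lambda)\big].
\end{equation}
For every $C$,
\begin{equation}\label{ZFS}
 Z_{\rm FS}[\eta,\bar\eta,J]=\int d\mu_C(B)\,
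 \exp\big[\bar\eta\,U_B^{-1}S_BU_B\,\eta+\mathrm i(J,B^{U_B})\big].
\end{equation}
More generally, suppose that $\mu$ is carried by a Borel set $\Sigma$ that
meets each orbit at most once, as in a Coulomb gauge after a choice of copy.
Then $Z_\mu$ is given by the right-hand side of (\ref{ZFS}), with $U_B$
replaced by the element of $\cG$ that takes $B$ into $\Sigma$.
\end{theorem}

To see this, let $\mu_C$ be the law of $B=A^{g(A,f)}$. The covariance of $S_A$
puts (\ref{ZC}) in the form (\ref{Z}). The field $B$ lies on the orbit of $A$
and depends on $A$ only through that orbit, which gives the two statements
about $\mu_C$. Since $(\partial\lambda,B)=-(\lambda,f)$ for \emph{all} $A$ and
$f$, we have (\ref{Slavnov}). The uniqueness in the Lemma gives
$B^{U_B}=A^{U_A}$. The integrand of (\ref{ZFS}) is thus independent of $f$,
and the integral is $Z_{\rm FS}$. The argument for $\Sigma$ is the same. The
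map into $\Sigma$ is Borel because the label $E$ is an injective Borel
function on $\Sigma$. This proves Theorem~\ref{T3}.

For $G=U(1)$, two copies differ by a square integrable field without curl or
divergence, so they coincide. Then
\[
 g(A,f)=\exp\big[\Delta^{-1}(f-\partial\cdot A)\big],\qquad
 U_B=\exp\big[-(x\cdot\partial)^{-1}x\cdot B\big],
\]
with $(x\cdot\partial)^{-1}$ integrated from infinity. The integral over $f$
in (\ref{ZC}) is Gaussian and gives the LKF factor, while (\ref{ZFS}) and its
Coulomb version are the Euclidean forms of Eqs.~(44) and (10) of \cite{MS}.
For non-abelian $G$ and $f=0$, (\ref{series}) is the series for the transverse
field on which \cite{DeMeerleer} is based. By Theorem~\ref{T2}, the integrand
of (\ref{ZC}) is given by the series (\ref{series}) whenever
$\|A\|_*+\|b\|_*<\delta$. The remaining fields contribute to $Z[0,0,J;C]$ at
most their total probability.

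\section{Conclusion}

For every compact gauge group, the covariant gauge condition can be imposed on
every orbit in $\cA$ and for every $f\in\cF$, with the sharp bound
(\ref{main}). The transformations between covariant gauges and complete gauges
therefore hold exactly in non-abelian theories, for fields of any size and in
the presence of Gribov copies. They reduce to the known formulas for $U(1)$,
and to a convergent series for weak fields.

The cutoffs in Theorem~\ref{T3} have not been removed. The unregularized
Feynman gauge would require $f$ to be white noise, and $A^g$ would then not be
a function. Periodic boundary conditions are not covered, since the proof uses
dilations, and we have not treated supersymmetric theories. Nor do we claim
that the minimal copy of a strong field is unique, or that it is the partially
regular copy of Theorem~\ref{T1}(c).

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
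\setcounter{equation}{0}

We first prove the Lemma. Write
\begin{equation}
 E_\nu[A]=(\Lambda A)_\nu+[x\cdot A,A_\nu],\qquad
 (\Lambda A)_\nu=x_\mu(\partial_\mu A_\nu-\partial_\nu A_\mu),
\end{equation}
and let $Y=L^2+L^1(dx/r)$. The quadratic term is continuous from $L^2$ to $Y$,
so $\Lambda A\in Y$ for $A\in\cA$. The operator $T$ is bounded on $Y$, since
its norm on $L^1(dx/r)$ is at most $\int_1^\infty s^{1-d}ds$.

Apply the Leibniz rule to $\Lambda(g^\dagger Ag+g^\dagger\partial g)$, with $g$
replaced by a mollification. Second derivatives of $g$ cancel. The
mollifications converge boundedly almost everywhere and in $H^1_{\rm loc}$, so
every term converges in $L^1_{\rm loc}$. The usual algebra then gives
$E[A^g]=g^{-1}E[A]g$.

If $x\cdot A=0$, then $E[A]=(1+x\cdot\partial)A$. Since
$(1+x\cdot\partial)T=1$ and $x\cdot TE=0$, we have $E[TE]=E$ for $E\in\cE$. To
approximate $TE$ we may assume, by density, that $E$ is smooth with compact
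support away from the origin. Then $TE$ is smooth away from the origin and
vanishes for large $r$. Let $\chi(r)$ vanish for $r<\epsilon$ and equal $1$
for $r>2\epsilon$, with $r\chi'$ bounded uniformly in $\epsilon$. As
$\epsilon\to0$ we have $\chi TE\to TE$ and $E[\chi TE]=\chi E+r\chi'TE\to E$
in $L^2$.

Now let $A\in\cA$ be arbitrary. For a cutoff $\chi$,
\begin{equation}\label{cut}
 \Lambda(\chi A)-\chi\Lambda A=(x\cdot\partial\chi)A-(x\cdot A)\,\partial\chi .
\end{equation}
This tends to zero in $L^2$ if $\chi$ cuts off shrinking neighbourhoods of $0$
and $\infty$, with $r|\partial\chi|$ uniformly bounded. The commutator of
$x_\mu\partial_\nu$ with convolution by a mollifier $j_\epsilon$ is
convolution by $\partial_\nu(x_\mu j_\epsilon)$. That is a rescaled kernel of
integral zero, so it tends to zero strongly on $L^2$. Hence there are
$A_n\in C_c^\infty(\R^d\setminus0)$ with $A_n\to A$ in $L^2$ and
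$E[A_n]\to E[A]$ in $Y$.

For these fields put $U_n=U_{A_n}$. Then $x\cdot(\partial+A_n)U_n=0$, and
$A_n^{U_n}$ vanishes for large $r$. Integration along rays gives (\ref{FS})
for $A_n$, that is,
\begin{equation}\label{dU}
 \partial U_n=U_n\,T\big(U_n^{-1}E[A_n]U_n\big)-A_nU_n,\qquad x\ne0 .
\end{equation}
By unitarity, $|U_A-U_{A'}|(x)\le r\int_1^\infty|A-A'|(sx)\,ds$, and so
\begin{equation}\label{Lip}
 \|(U_A-U_{A'})/r\|\le\tfrac2{d-2}\|A-A'\| .
\end{equation}
Along a subsequence $U_n\to U_A$ almost everywhere, and (\ref{dU}) passes to
the limit in $L^1_{\rm loc}$. The origin is removable because $U_A$ is
bounded. This proves (\ref{FS}) and shows that $\partial U_A\in L^2$. Thus
$U_A$ differs from an element of $\dot H^1$ by a constant. By Hardy's
inequality and (\ref{Lip}) with $A'=0$, that constant is $1$, so $U_A\in\cG$.
Finally, if $B$ and $B^g$ both obey the FS condition, then
$x\cdot\partial g=0$. So $g$ is constant on almost every ray, and
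$g-1\in L^{2d/(d-2)}$ forces $g=1$.

\medskip
We now prove Theorem~\ref{T1}(c), following the monotonicity argument of
\cite{ChenStruwe}. We use Sharp's form \cite[Theorem 1.2]{Sharp} of a theorem
of Rivi\`ere and Struwe. On the unit ball $O$, let $[\phi]^2$ be the supremum
of $t^{2-d}\int|\phi|^2$ over the intersections of $O$ with balls of radius
$t$. Suppose that a vector-valued $y\in H^1(O)$ solves
$-\Delta y=M_\mu\partial_\mu y+\phi$, where the $M_\mu$ are real antisymmetric
matrices, $[\partial y]<\infty$, and $\phi\in L^q$ with $d/2<q<d$. The theorem
states that $\partial y\in L^{2q/(d-q)}_{\rm loc}$ if $[M]$ is below a
constant that depends only on $q$ and the dimensions.

In the proof of (a), omit the passage to the FS gauge. Take instead
$A_n=\chi_nA$ and $f_n=\chi_nf$, where $\chi_n(x)=\chi(x/n)$ and
$\chi\in C_c^\infty$ equals $1$ near the origin. By (\ref{cut}) and the
boundedness of $rA$, we still have $E[A_n]\to E[A]$ in $L^2$. Let $g$ be the
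resulting solution and $B=A^g$. By (\ref{apriori}), the energy densities $e_n$
converge weakly, along a subsequence, to a finite measure $\sigma$.

For $z$ in a fixed compact set, $t\le1$ and large $n$, let
$I(t)=\int_{|x-z|<t}e_n$. The trace of $\Theta$ is at most $(2-d)e_n$, and its
diagonal components in any direction are at least $-e_n$. By (\ref{div}) and
(\ref{max}), $|\partial_\mu\Theta_{\mu\nu}|\le c(1+e_n)$, where constants may
now depend on the compact set and the data, but not on $n$. The divergence
theorem for $(x-z)_\nu\Theta_{\mu\nu}$ gives
\[
 -tI'\le(2-d)I+ct\,(t^d+I).
\]
So $\Phi=t^{2-d}I$ obeys $\Phi'\ge-c(t^2+\Phi)$, and
$\Phi(t)\le c(\Phi(R)+R^3)$ for $t\le R\le1$. Letting $n\to\infty$, we find
for $|z-z_0|<R/2$ and $t\le R$ that
\begin{equation}\label{Morrey}
 t^{2-d}\int_{|x-z|<t}|B|^2
 \le c\Big(R^{2-d}\,\sigma\big(|x-z_0|<2R\big)+R^3\Big).
\end{equation}
For small $R$ the coefficient of the first term depends only on $d$, since the
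integrating factor $\mathrm e^{cR}$ tends to $1$.

Taking the divergence of $\partial g=gB-Ag$ gives
\begin{equation}\label{system}
 -\Delta g=A_\mu\partial_\mu g-(\partial_\mu g)B_\mu+(\partial\cdot A)g-gf .
\end{equation}
The map $M_\mu:X\mapsto A_\mu X-XB_\mu$ is antisymmetric by (\ref{skew}), and
the last two terms are locally bounded. Hence there is $\epsilon_0>0$, which
depends only on $d$ and $N$, with the following property. If
$R^{2-d}\sigma(|x-z_0|<2R)<\epsilon_0$ for arbitrarily small $R$, then by
(\ref{Morrey}) the quoted theorem applies on a small rescaled ball about
$z_0$. With $q$ fixed close to $d$, it gives $\partial g\in L^s$ near $z_0$
for some $s>2d$. Then (\ref{system}) gives $\Delta g\in L^{s/2}$, so
$\partial g$ is H\"older continuous, and Schauder estimates make $g$ smooth
near $z_0$.

On the closed set where $g$ is not smooth, the $(d-2)$-dimensional density of
$\sigma$ is therefore bounded below by a positive constant. By the standard
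covering argument \cite[Theorem 6.9]{Mattila}, the $(d-2)$-dimensional
Hausdorff measure of that set is at most a constant times $\sigma(\R^d)$,
which is finite.

\end{document}
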